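\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Der}{\mathrm{Der}}
\begin{document}

\begin{center}
{\bf ON THE DIFFERENTIAL OPERATORS OF A\\ VERTEX OPERATOR SUPERALGEBRA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}

{\it Akman proved that the mode $u_n$, $n\geq 0$, of a vertex operator is a differential operator of order at most $n+1$ for the Wick product. We prove the converse and compute the order exactly. If a vertex operator superalgebra (VOSA) has no nonzero vector killed by the whole Virasoro algebra, then every differential operator on it is a mode plus a derivation of the VOSA, and we list the operators of each order. The bound $n+1$ is attained apart from total derivatives, central elements, and two families, modelled on the Virasoro field and on the free boson. On an arbitrary VOSA the same holds modulo the ideal of Virasoro invariants. As consequences we describe all generalized Batalin-Vilkovisky brackets on a simple VOSA, and show that its Wick product alone determines it as a vertex superalgebra.}

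\bigskip
{\bf 1 Introduction}

A Batalin-Vilkovisky (BV) operator is an odd, square zero differential operator of order two. On a supercommutative associative algebra the word ``order'' has a classical meaning {\bf [Ko]}. The Wick product of a VOSA has neither property, and yet the anti-ghost mode $b_0$ behaves like a second order operator on a BRST complex {\bf [LZ]}. Akman accounted for this by defining order on an arbitrary superalgebra and proving that the mode $u_n$, $n\geq 0$, of any vertex operator has order at most $n+1$ ({\bf [Ak]}, Theorem~2.2).

That theorem leaves two questions. The first is whether the bound is attained. It is not always, since $L_0=\om_1$ is a derivation of the Wick product ({\bf [Ak]}, Lemma~4.6). The second is whether there are other differential operators. The definition sees just one of the infinitely many products of a VOSA, and does not see the translation operator, so one might expect many. We answer both questions.

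Section~2 contains the definitions and the two main statements: the list of all operators of each order (Theorem~2.2) and the exact order of a mode (Theorem~2.3). In Section~3 we show that an operator of finite order is a mode plus a derivation. In Section~4 we compute the order of such a sum. Section~5.1 treats generalized BV algebras, and Section~5.2 recovers a VOSA from its Wick product. Up to that point we assume that the ideal $\N$ of Virasoro invariants is zero, as it is whenever the central charge is nonzero or the VOSA is simple with $\om\neq 0$. Section~5.3 deals with arbitrary $\N$.

Later work on Akman's forms has concerned their equivalence with other definitions, derived brackets {\bf [AI]}, and closed formulas in the commutative case {\bf [MMRZ]}. We know of no earlier converse to her theorem. The closest result is due to D'Andrea ({\bf [DA]}, Theorem~3.1): a vertex operator algebra of CFT type is determined by its Wick product {\sl together with} its grading and translation operator. Theorem~5.3 recovers the translation operator, up to a scalar, from the product.

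Several of our tools have precedents. Splitting off the left multiplications, and measuring order relative to them, is discussed in {\bf [AI]}, following Th.~Voronov. Lemma~3.4 is an interpolation in the spirit of {\bf [DA]}. Proposition~3.3 is a finite difference version of the argument that derivations of Lie algebras of vector fields are local {\bf [Ta, Gr]}. Lemma~4.1 is a substitute, valid without simplicity, for the nondegeneracy theorem of {\bf [Li]}. We do not ask when the derivations of a VOSA are themselves modes (see {\bf [DG, Ha]}), and we do not treat vertex algebras without a conformal vector.

For us a VOSA is a nonzero vertex superalgebra $V$ over $\C$ {\bf [Ka]}, with vacuum $\vac$, vertex operators $Y(a,z)=\sum a_nz^{-n-1}$, and a conformal vector $\om$ of central charge $c_V$. We write $L_n=\om_{n+1}$, $T=L_{-1}$, $T^{(j)}=T^j/j!$, and $V=\oplus_hV[h]$ for the decomposition into eigenspaces of $L_0$. In place of the lower bound on weights imposed in {\bf [Ak]}, we ask only for the following consequence of it, which also holds for indefinite lattices and bosonic ghosts:
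\begin{itemize}
\item[(F)] Every vector lies in a finite dimensional subspace stable under all $L_n$, $n\geq 0$.
\end{itemize}
Brackets are supercommutators, and vectors and operators are taken to have a definite parity whenever a sign is involved. ``Homogeneous'' refers to weight. We use locality and the standard identities
\begin{gather}
[a_m,b_n]=\sum_{j\geq 0}\binom{m}{j}(a_jb)_{m+n-j}, \tag{1}\\
(a_mb)_n=\sum_{j\geq 0}(-1)^j\binom{m}{j}\big(a_{m-j}b_{n+j}-(-1)^{m+|a||b|}b_{m+n-j}a_j\big), \tag{2}\\
(Ta)_n=[T,a_n]=-na_{n-1},\qquad Y(a,z)b=(-1)^{|a||b|}e^{zT}Y(b,-z)a. \tag{3}
\end{gather}
Let $Z=\ker T$. A vector $f$ lies in $Z$ if and only if $f_j=0$ for all $j\geq 0$. In that case $f\in V[0]$, and $Y(f,z)=f_{-1}$ commutes with all modes. Moreover $Z$ is the torsion submodule of the $\C[T]$-module $V$, because replacing $v$ by $p(T)v$ multiplies $\sum_{j\geq 0}v_j\lambda^j/j!$ by $p(-\lambda)$.

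\bigskip
{\bf 2 Higher Order Differential Operators}

{\it 2.1 Definitions}

Write $ab=a_{-1}b$ for the Wick product. For a linear operator $\De$ on $V$ and $a\in V$, put
\[ \delta_a\De=[\De,a_{-1}]-(\De a)_{-1}. \]
The forms of {\bf [Ak]} are $\Phi^1_\De=\De$ and
\[ \Phi^{r+1}_\De(a^1,\dots,a^{r+1})=(\delta_{a^r}\cdots\delta_{a^1}\De)(a^{r+1}). \]
Let $\D_r$ be the space of operators with $\Phi^{r+1}_\De=0$. Thus $\D_0=0$, and $\De\in\D_r$ if and only if $\delta_a\De\in\D_{r-1}$ for all $a$. The {\em order} of $\De$ is the least $r$ with $\De\in\D_r$. An operator of finite order kills the vacuum, since $\Phi^{r+1}_\De(\vac,\dots,\vac)=(-1)^r\De\vac$.

The space $\D_1$ consists of the derivations of the Wick product. We reserve $\Der(V)$ for the derivations of the vertex superalgebra, that is, the operators $D$ with $[D,a_n]=(Da)_n$ for all $a$ and $n$. They commute with $T$, but need not kill $\om$. Every $u_0$ is one.

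Three more spaces enter the statements. The first is
\[ \N=\{v\in V: L_nv=0\ \mbox{for all}\ n\}\subset Z. \]

{\bf Lemma 2.1} {\it If $L_{-m}v=0$ for all $m\gg 0$, then $v\in\N$ and $c_Vv=0$.}

{\it Proof.} For fixed $k$ and all $p\gg 0$,
\[ 0=[L_p,L_{k-p}]v=(2p-k)L_kv+\delta_{k,0}\tfrac{c_V}{12}(p^3-p)v. \]
Compare powers of $p$. $\Box$

Hence $\N=0$ if $c_V\neq 0$. If $\om\neq 0$, then also $\N=0$ when $V[0]=\C\vac$, and when $V$ is simple ($\N$ is an ideal by Proposition~5.4).

The second space is
\[ J=\{j\in V[1]: j_0=0\}, \]
which contains, for example, the generator of the Heisenberg vertex algebra.

For the third, let $I$ be the ideal generated by $\om$. It is also the ideal generated by $TV$, as $L_1T\om=4\om$. Let
\[ \Gamma=\mathrm{Hom}_V(I,V) \]
be the space of linear maps $I\to V$ that supercommute with all modes. By (3),
\begin{equation} (\gamma x)_n=\gamma\, x_n\qquad(\gamma\in\Gamma,\ x\in I). \tag{4}\end{equation}
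In particular $\gamma L_n=(\gamma\om)_{n+1}$, and $\Gamma T$ consists of derivations of weight one. If $I=V$, then $\Gamma$ is just $Z$. So $\Gamma=\C$ if $c_V\neq 0$ and $V[0]=\C\vac$, and also if $V$ is simple with $\om\neq 0$ and $\dim V[0]<\infty$.

\medskip
{\it 2.2 The Classification}

{\bf Theorem 2.2} {\it Let $V$ be a VOSA with $\N=0$. For every $r\geq 1$,}
\[ \D_r=\Der(V)+\{u_{r-1}:u\in V\}+\{u_r:u\in J+\Gamma\om\}. \]

Akman's theorem is the inclusion of the middle summand in $\D_r$. When $\Gamma=\C$ and $J=0$, the only further operators are the derivations and $L_{r-1}$.

Since $(Tu)_n=-nu_{n-1}$, and the nonnegative modes of $Z$ vanish, the order of a mode needs to be given only for $u\notin TV+Z$.

{\bf Theorem 2.3} {\it Let $\N=0$, let $u\notin TV+Z$ be homogeneous, and let $n\geq 1$. Then $u_n$ has order exactly $n$ if $u\in J$ or $u\in\Gamma\om+TV$, and exactly $n+1$ otherwise.}

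{\bf Remark 2.4} {\it In {\bf [Ak]} one may also start the recursion with $\Phi^1_\De(a)=\De(a)-\De(\vac)a$. This replaces $\De$ by $\De-(\De\vac)_{-1}$, so it adds the left multiplications to each $\D_r$ and changes nothing else.}

Both theorems are proved in Section~4.3.

\bigskip
{\bf 3 The Converse Theorem}

{\it 3.1 Asymptotic Derivations}

For a subspace $W\subset V$ let $\ell W=\{w_{-1}:w\in W\}$. If $TW\subset W$, then $\ell W$ contains all negative modes of $W$. By (1), $\ell V$ is a Lie superalgebra, and each of its elements is determined by its value on $\vac$.

{\bf Definition 3.1} An operator $\De$ is an {\em asymptotic derivation} if, for every $a\in V$, we have $[\De,a_n]\in\ell V$ for all $n\ll 0$.

Suppose $\om_ja=0$ for $j>N$. By (1), $[\om_p,a_{q-p}]=\sum_{j\leq N}\binom{p}{j}(\om_ja)_{q-j}$ is a polynomial in $p$ of degree at most $N$, with value $(Ta)_q$ at $p=0$. So for any set $P$ of $N+1$ integers, Lagrange interpolation gives constants $\lambda_p$ with
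\begin{equation} -q\,a_{q-1}=\sum_{p\in P}\lambda_p\,[\om_p,a_{q-p}]\qquad\mbox{for all } q. \tag{5}\end{equation}

{\bf Proposition 3.2} {\it On any VOSA, an operator of finite order is an asymptotic derivation.}

{\it Proof.} Let $\ell^1=\ell V$ and $\ell^{k+1}=[\ell V,\ell^k]$. Put $F_r=\ell V+\D_r$, with $F_r=\ell V$ for $r\leq 0$. By definition $[F_r,\ell V]\subset F_{r-1}$, and the Jacobi identity gives $[F_r,\ell^k]\subset F_{r-k}$. Take $P=\{-1,\dots,-N-1\}$ in (5). Induction on $k$ shows that $a_n\in\ell^k$ for $n\ll 0$. Now take $k=r$. $\Box$

For a Laurent polynomial $v(z)=\sum_sv^sz^s\in V[z,z^{-1}]$, write $Y(v(z),z)=\sum_sz^sY(v^s,z)$.

{\bf Proposition 3.3} {\it Let $\De$ be an asymptotic derivation and $b\in TV$. There is $v(z)\in V[z,z^{-1}]$ such that the coefficients of all sufficiently high powers of $z$ in
\[ [\De,Y(b,z)]-Y(v(z),z) \]
lie in $\ell Z$.}

{\it Proof.} Write $b=Ta$ and $\theta(x,n)=[\De,x_n]$. Let $\mathcal{X}$ be the finite set consisting of $\om$, $a$, and the $\om_ja$ with $j\geq 0$. Choose $N$ and $M\geq 1$ so that, for $x\in\mathcal{X}$, we have $\om_jx=0$ for $j>N$ and $\theta(x,n)\in\ell V$ for $n\leq -M$.

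{\sl Step 1: a finitely generated module.} Apply $[\De,\ ]$ to (5), with $P=\{-M,\dots,-M-N\}$:
\begin{equation} -q\,\theta(x,q-1)=\sum_{p\in P}\lambda_p\big([\theta(\om,p),x_{q-p}]+[\om_p,\theta(x,q-p)]\big). \tag{6}\end{equation}
For $p\in P$ write $\theta(\om,p)=(y^p)_{-1}$. By (F) there is a finite dimensional parity-graded subspace $U_0$, stable under the $L_n$ with $n\geq 0$, which contains the vectors $(y^p)_jx$ and $\theta(x,n)\vac$ for all $x\in\mathcal{X}$, $p\in P$, $j\geq 0$ and $-2M-N\leq n\leq -M$. The space $W=\C[T]U_0$ is stable under all $\om_j$, $j\geq 0$, so $[\om_p,\ell W]\subset\ell W$ for $p<0$. If $q\leq -2M-N$, then $q-1<q-p\leq -M$ in (6), and the first bracket there lies in $\ell W$ by (1). Descending induction gives
\[ \theta(x,n)\in\ell W\qquad(x\in\mathcal{X},\ n\leq -M). \]

{\sl Step 2: coordinates.} Let $W'$ be the $\C[T]$-module generated by $U_0$ and the $a_jU_0$, $j\geq 0$. It is finitely generated, so $W'=\C[T]U\oplus(W'\cap Z)$, with the first summand free on a basis of a finite dimensional space $U$. Define a linear map $\pi:\ell W'\to U[t,t^{-1}]$, with kernel $\ell(W'\cap Z)$, by $\pi(u_n)=ut^n$ for $u\in U$ and $n<0$. Since
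\begin{equation} (T^ku)_n=(-1)^kn(n-1)\cdots(n-k+1)\,u_{n-k}, \tag{7}\end{equation}
the function $t^{-n}\pi(w_n)$ of $n<0$ is a polynomial for each $w\in W'$.

Every $\xi\in\ell W$ is a combination of modes $u_s$ with $u\in U_0$ and $s<0$. For $x=\om$ and $x=a$, formula (1) therefore shows that $t^{-n}\pi[x_n,\xi]$ is a polynomial in $n<0$. Its degree is at most some $K$ independent of $\xi$, because the vectors $x_ju$ span a finite dimensional space.

{\sl Step 3: finite differences.} Put $h_j(q)=t^{-q}\pi\theta(\om_ja,q-j)$ for $q\leq -M$. Applying $[\De,\ ]$ to (1) gives, for $p,n\leq -M$,
\[ \sum_{j=0}^N\binom{p}{j}h_j(p+n)=t^{-p-n}\pi[\theta(\om,p),a_n]+t^{-p-n}\pi[\om_p,\theta(a,n)]. \]
The first term on the right is a polynomial of degree at most $K$ in $n$ for each $p$. The second is one in $p$ for each $n$. So the left side is killed by $\nabla_p^{K+1}\nabla_n^{K+1}$, where $\nabla h(q)=h(q)-h(q-1)$. Now
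\[ \nabla_p\Big(\binom{p}{j}h(p+n)\Big)=\binom{p}{j}(\nabla h)(p+n)+\binom{p-1}{j-1}h(p+n-1). \]
Hence $\sum_j\binom{p}{j}\tilde h_j(p+n)=0$, where $\tilde h_j$ is $\nabla^{2K+2}h_j$ plus a linear combination of translates of the $h_i$ with $i>j$. For fixed $q=p+n\ll 0$ more than $N$ values of $p$ are allowed, so each $\tilde h_j(q)$ is zero. By descending induction on $j$, each $h_j(q)$ agrees with a polynomial for $q\ll 0$.

In particular this holds for $h_0(q)=t^{-q}\pi\theta(b,q)$. For $u\in U$, the coefficient of $z^{-q-1}$ in $z^sY(T^ku,z)$ is $(T^ku)_{q+s}$. By (7), $t^{-q}\pi$ sends it to $ut^{s-k}$ times a polynomial of degree exactly $k$ in $q$. These span all polynomials with values in $U[t,t^{-1}]$, so a suitable $v(z)$ reproduces $h_0$. $\Box$

We may and do keep only the component of $v(z)$ of parity $|\De|+|b|$.

\medskip
{\it 3.2 Recovering the Remaining Modes}

The next lemma expresses an arbitrary mode through very negative ones.

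{\bf Lemma 3.4} {\it Let $a,b\in V$ with $b$ even, and let $n,N,s$ be integers with $N>|n|$ and $s\leq -2N$. There is a finite linear combination $A_s$ of the operators
\[ b_pa_q\quad(p+q=s,\ \ p,q\leq -N),\qquad \big((T^kb)(T^la)\big)_{s+1+k+l}\quad(0\leq k,l<2N), \]
with coefficients depending only on $n,N,s$, such that
\[ b_{s-n}a_nc=A_sc \]
for every $c$ killed by all $a_p$ and $b_p$ with $p\geq N$.}

{\it Proof.} Let $P(p)=\prod_{|i|<N}(p-i)$ and $Q(q)=P(q)/(q-n)$. There are constants $\alpha_k$, $\beta_l$, with $k,l<2N$, such that
\[ \sum_pP(p)b_pz^{-p-1}=\sum_k\alpha_kz^kY(T^kb,z),\qquad \sum_qQ(q)a_qz^{-q-1}=\sum_l\beta_lz^lY(T^la,z). \]
Let $:\!b_pa_q\!:$ be $b_pa_q$ for $p<0$ and $a_qb_p$ for $p\geq 0$. Differentiation respects the splitting of a field into negative and nonnegative modes, so (2) with $m=-1$ gives
\[ \sum_{k,l}\alpha_k\beta_l\big((T^kb)(T^la)\big)_{s+1+k+l}=\sum_{p+q=s}P(p)Q(q):\!b_pa_q\!:. \]
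Apply this to $c$. The terms with $p\geq N$ or $|p|<N$ vanish. Among the others, those with $q\geq N$, or with $|q|<N$ and $q\neq n$, vanish too. What remains are the terms with $p,q\leq -N$, and $P(s-n)Q(n)\,b_{s-n}a_nc$, whose coefficient is nonzero. $\Box$

From here to the end of Section~5.2 we assume $\N=0$.

{\bf Lemma 3.5} {\it Suppose that for every $a$ the operator $\Xi$ satisfies $[\Xi,a_n]=0$ for $n\ll 0$. Then $\Xi\in\ell Z$.}

{\it Proof.} Fix $a$, $c$ and $n$. Choose $N>|n|$ so that $a_p$ and $\om_p$ kill $c$ and $\Xi c$ for $p\geq N$, and supercommute with $\Xi$ for $p\leq -N$. Take $b=\om$ in Lemma~3.4. For $s\ll 0$ we have $[\Xi,A_s]=0$, and hence $\om_{s-n}[\Xi,a_n]c=0$. By Lemma~2.1, $[\Xi,a_n]c=0$. Thus $\Xi$ supercommutes with all modes, including $T$. So $f=\Xi\vac$ lies in $Z$, and $\Xi=f_{-1}$. $\Box$

{\bf Proposition 3.6} {\it Let $\De$ be an asymptotic derivation, $b\in V$ and $v(z)\in V[z,z^{-1}]$. Write
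\[ X(z)=[\De,Y(b,z)]-Y(v(z),z)=\sum_nX_nz^{-n-1}. \]
If $X_n\in\ell Z$ for all $n\ll 0$, then $X_n\in\ell Z$ for all $n$.}

{\it Proof.} Let $a\in TV$, and let $X'(z)=[\De,Y(a,z)]-Y(v'(z),z)$ be given by Proposition~3.3. Apply $[\De,\ ]$ to the locality relation for $a$ and $b$. Since $Y(v(z),z)$ and $Y(v'(z),z)$ are local with respect to all vertex operators, for large $N$ we get
\[ (z-w)^N\big([X'(z),Y(b,w)]+(-1)^{|\De||a|}[Y(a,z),X(w)]\big)=0. \]
The first bracket contains no high powers of $z$, because $\ell Z$ is central. So there is $M$ such that
\[ \sum_{i=0}^N(-1)^i\binom{N}{i}[a_{m+N-i},X_{n+i}]=0\qquad\mbox{for all $m\leq -M$ and all $n$.} \]
For $n\ll 0$, $X_n$ is central. Ascending induction on $n$ now shows that each $X_n$ supercommutes with $a_m$ for $m\ll 0$. By (3) the same is then true for every $a\in V$, and Lemma~3.5 applies. $\Box$

{\bf Theorem 3.7} {\it Every asymptotic derivation $\De$ with $\De\vac=0$ has the form $u_n+D$, with $u\in V$, $n\geq 0$ and $D\in\Der(V)$. In particular, so does every operator of finite order.}

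{\it Proof.} Apply Propositions~3.3 and 3.6 to $b=T\om$. Since $(T\om)_1=-T$, they show that $[\De,T]$ is a linear combination of modes. By (3) we can collect these as $x_{-1}+nu_{n-1}$ with $n\geq 1$. Evaluation on $\vac$ gives $x=0$. So $D=\De-u_n$ commutes with $T$ and kills $\vac$. It is an asymptotic derivation, as $u_n$ is one by (1).

Let $b\in V$. For $m\ll 0$, the operator $[D,b_m]$ lies in $\ell V$ and sends $\vac$ to $T^{(-m-1)}Db$, so it equals $(Db)_m$. By Proposition~3.6, $[D,b_m]-(Db)_m\in\ell Z$ for every $m$. These operators all kill $\vac$, so they are zero. $\Box$

\bigskip
{\bf 4 The Exact Order}

{\it 4.1 Relations Among Vertex Operators}

Extend $Y(b\ot c,z)=Y(b,z)c$ linearly to $V\ot V$, and let $\R=\{\xi:Y(\xi,z)=0\}$. Operators act on $V\ot V$ with the usual sign rule.

{\bf Lemma 4.1} {\it (i) If $Y(\xi,z)+Y(\eta,-z)$ is a Laurent polynomial, then $(a_k\ot 1)\xi\in\R$ for all $a\in V$ and $k\geq 0$.

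(ii) $\R$ is stable under $a_k\ot 1$ for $k\geq 0$, and under $1\ot a_n$ for all $n$. In particular it is graded by the weight of the first factor.

(iii) If $T^k\om\ot v$ or $v\ot T^k\om$ lies in $\R$, then $v=0$.}

{\it Proof.} By (1),
\begin{equation} a_nY(\xi,z)=Y((1\ot a_n)\xi,z)+\sum_{k\geq 0}\binom{n}{k}z^{n-k}Y((a_k\ot 1)\xi,z). \tag{8}\end{equation}
For (i), apply $z^{-n}a_n$ with $n\gg 0$. We get $A(n)+(-1)^nB(n)=0$, where $B$ is a polynomial in $n$ and $A(n)=\sum_k\binom{n}{k}z^{-k}Y((a_k\ot 1)\xi,z)$. Hence $A=0$, which is (i). Part (ii) follows from (i) with $\eta=0$ and from (8). In (iii) the two conditions are equivalent by (3). The first gives $L_{-m}v=0$ for $m\gg 0$, so Lemma~2.1 applies. $\Box$

The lemma will be applied to the following generating function form of (2) with $n=0$:
\begin{equation} (Y(b,z)c)_0\,x=\sum_{j\geq 0}Y(T^{(j)}b,z)c_jx+(-1)^{|b||c|}\sum_{j\geq 0}Y(T^{(j)}c,-z)b_jx. \tag{9}\end{equation}

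{\bf Proposition 4.2} {\it Let $E\in\Der(V)$ have weight $d$. Suppose that $(Ea)_0=0$ for all homogeneous $a$ whose weight lies outside some finite set. Then $E=0$ if $d\neq 1$, and $E\in\Gamma T$ if $d=1$.}

{\it Proof.} Put $w=E\om$, so that $w_0=[E,T]=0$ and $w_1=[E,L_0]=-dE$. We have $E(Y(\om,z)c)=Y(w,z)c+Y(\om,z)Ec$. By hypothesis, the zero mode of this series sends any $x$ to a Laurent polynomial. By (9) and Lemma~4.1(i) with $a_k=T$,
\begin{equation} \sum_{j\geq 0}\big(T^{(j)}Tw\ot c_jx+T^{(j)}T\om\ot(Ec)_jx\big)\in\R. \tag{10}\end{equation}
The first factors have weights $d+3+j$ and $3+j$. We take components according to these weights.

{\sl Case $d\in\{0,-1,-2,\dots\}$.} For $c=x=\om$ the component of weight $d+3$ is $Tw\ot T\om$, since $w_0=0$. So $Tw=0$. Then (10) gives $(Ec)_j=0$ for all $c$ and all $j\geq 0$, that is, $EV\subset Z\subset V[0]$. For $m\geq 3$ we have $w_{1-m}=0$, so $L_{-m}Ec=EL_{-m}c$. This vector lies in $V[m]\cap V[0]=0$. By Lemma~2.1, $Ec=0$.

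{\sl Case $d\notin\{1,0,-1,\dots\}$.} For $c=\om$ the component of weight $4$ is $T^2\om\ot w_1x$. So $w_1=0$, and $E=0$.

{\sl Case $d=1$.} For $c=\om$ the component of weight $4$ is $Tw\ot Tx-T^2\om\ot Ex$. Since $TV$ generates $I$, Lemma~4.1(ii) gives for each $y\in I$ a vector $\gamma(y)$ with
\[ Tw\ot y-T^2\om\ot\gamma(y)\in\R. \]
It is unique by Lemma~4.1(iii). So $\gamma$ is linear, supercommutes with all modes, and satisfies $\gamma T=E$. $\Box$

{\bf Corollary 4.3} {\it (i) If $E\in\Gamma T$, then $(Ea)_0=0$ for all $a$.

(ii) If $E\in\Der(V)$ and $(Ea)_0\in\Gamma T$ for all $a$, then $E\in\Gamma T$.

(iii) If $E\in\Gamma T$ and $(Ea)_1\in\Gamma T$ for all $a$, then $E=0$.}

{\it Proof.} (i) By (4), $(\gamma Ta)_0=\gamma(Ta)_0=0$.

(ii) Decompose $E$ into a locally finite sum of derivations $E_d$ of weight $d$. For $a\in V[h]$, the operator $(E_da)_0$ has weight $h+d-1$. As $\Gamma T$ has weight one, $(E_da)_0=0$ unless $h=2-d$. Apply Proposition~4.2 to each $E_d$.

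(iii) Let $E=\gamma T$ and $a\in V[h]$. Then $(Ea)_1=-\gamma a_0$ has weight $h-1$, so it vanishes unless $h=2$. Therefore $\gamma$ turns (9), with $b=c=\om$, into a Laurent polynomial. By Lemma~4.1(i), $\sum_jT^{(j)}T\om\ot\gamma\om_jx\in\R$. The term $j=0$ gives $\gamma Tx=0$. $\Box$

\medskip
{\it 4.2 Depth and Order}

Let $\E$ be the sum of $\Der(V)$ and the span of the nonnegative modes. For $\De\in\E$ put
\[ \De^{(k)}=\frac{1}{k!}[\cdots[\De,T],\dots,T]\qquad(k\ \mbox{brackets}). \]
Thus $(u_n)^{(k)}=\binom{n}{k}u_{n-k}$, and $D^{(k)}=0$ for $D\in\Der(V)$ and $k\geq 1$. By (1),
\begin{equation} [\De,a_m]=\sum_{k\geq 0}(\De^{(k)}a)_{m+k},\qquad \delta_a\De=\sum_{k\geq 1}(\De^{(k)}a)_{k-1}. \tag{11}\end{equation}
For $\De\neq 0$, call the largest $n$ with $\De^{(n)}\neq 0$ the {\em depth} of $\De$, and call $\De^{(n)}$ its {\em symbol}. The zero operator has depth $-\infty$. By (11), an element of $\E$ that commutes with $T$ lies in $\Der(V)$, so symbols are derivations. Also, if $\De$ has depth at most $n$, with $n\geq 1$, then $\delta_a\De$ has depth at most $n-1$ and
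\begin{equation} (\delta_a\De)^{(n-1)}=(\De^{(n)}a)_0. \tag{12}\end{equation}

{\bf Theorem 4.4} {\it Let $\De\in\E$ have depth $n\geq 0$ and symbol $\sigma$. Its order is $n$ if $n\geq 1$ and $\sigma\in\Gamma T$, and $n+1$ otherwise.}

{\it Proof.} Induction on the depth gives $\De\in\D_{n+1}$; this is Akman's argument. If $n\geq 1$ and $\sigma\in\Gamma T$, then each $\delta_a\De$ has depth at most $n-2$, by (12) and Corollary~4.3(i). In that case $\De\in\D_n$.

For the lower bounds we claim:
\begin{itemize}
\item[($*$)] If $\Theta\in\E\cap\D_k$ has depth at most $k$, then $\Theta^{(k)}\in\Gamma T$.
\end{itemize}
For $k=0$ we have $\Theta=0$. For $k\geq 1$, the induction hypothesis and (12) give $(\Theta^{(k)}a)_0\in\Gamma T$ for all $a$, and Corollary~4.3(ii) proves the claim. This settles the case $\sigma\notin\Gamma T$. A nonzero operator has order at least one, so only the case $\sigma\in\Gamma T$, $n\geq 2$ remains.

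In that case suppose $\De\in\D_{n-1}$, and put $S=\De^{(n-1)}$. For $E\in\D_1$ we have
\[ \delta_b[E,\De]=[E,\delta_b\De]-(-1)^{|E||\De|}\delta_{Eb}\De, \]
so $[\D_1,\D_r]\subset\D_r$ by induction on $r$. Thus $[\De,a_0]\in\D_{n-1}$ and $\delta_a\De\in\D_{n-2}$. Since $(\sigma a)_0=0$, formula (11) shows that their depths are at most $n-1$ and $n-2$. By ($*$), both
\[ [\De,a_0]^{(n-1)}=n(\sigma a)_1+(Sa)_0\quad\mbox{and}\quad(\delta_a\De)^{(n-2)}=(n-1)(\sigma a)_1+(Sa)_0 \]
lie in $\Gamma T$. Hence so does $(\sigma a)_1$, for every $a$. Corollary~4.3(iii) gives $\sigma=0$, a contradiction. $\Box$

\medskip
{\it 4.3 Proofs of the Main Theorems}

{\bf Lemma 4.5} {\it If $u_0=0$, then $u\in TV+Z+J$. If $u_0=u_1=0$, then $u\in TV+Z$.}

{\it Proof.} We may assume $u\in V[h]$. By (3),
\[ u_0\om=T\big((h-1)u-\tfrac12TL_1u+\cdots\big),\qquad u_1\om=hu-TL_1u+\cdots, \]
where the omitted terms lie in $TV$. If $u_0=0$ and $h\neq 1$, the first formula gives $u\in TV+Z$. If $u_0=0$ and $h=1$, then $u\in J$. If moreover $u_1=0$, the second formula gives $u\in TV$. $\Box$

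{\it Proof of Theorem 2.2.} The derivations, the $u_{r-1}$, and the $j_r$ with $j\in J$ have depth at most $r-1$. The mode $(\gamma\om)_r$ has depth at most $r$, and $((\gamma\om)_r)^{(r)}=\gamma T$. By Theorem~4.4 all of them lie in $\D_r$.

Conversely let $\De\in\D_r$. By Theorem~3.7, $\De\in\E$. By Theorem~4.4, its depth is at most $r$ and $\De^{(r)}=\gamma T$ for some $\gamma\in\Gamma$. After subtracting $(\gamma\om)_r$ we may assume that the depth is at most $r-1$.

Write $\De=u_n+D$ with $n\geq r$ as small as possible; by (3) the index of a nonnegative mode can always be raised. If $n>r$, then $u_0=\De^{(n)}=0$ and $nu_1=\De^{(n-1)}=0$. Lemma~4.5 gives $u\in TV+Z$, so $n$ could be lowered. Hence $n=r$ and $u_0=\De^{(r)}=0$. Writing $u=Tu'+f+j$ with $f\in Z$ and $j\in J$, we obtain $\De=D-ru'_{r-1}+j_r$. $\Box$

{\it Proof of Theorem 2.3.} Suppose $u_0=0$. Since $u$ is homogeneous and not in $TV+Z$, Lemma~4.5 gives $u\in J$ and $u_1\neq 0$. Then $u_n$ has depth $n-1$. Its symbol $nu_1$ has weight $-1$, so it is not in $\Gamma T$, and the order is $n$.

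Suppose $u_0\neq 0$. Then $u_n$ has depth $n$ and symbol $u_0$. If $u_0=\gamma T$, then $u$ has weight two and $(u-\gamma\om)_0=0$, so $u\in\Gamma\om+TV$ by Lemma~4.5. Conversely, $u\in\Gamma\om+TV$ implies $u_0\in\Gamma T$. Apply Theorem~4.4. $\Box$

{\bf Remark 4.6} {\it Differential operators are not closed under composition, so the rule for compositions suggested in Remark~2.4 of {\bf [Ak]} cannot be taken literally. If $T^2$ had finite order, it would have depth zero and be a derivation, so that $(Ta)(Tb)=0$ for all $a,b$. Lemma~2.1 would then give $T\om=0$, hence $\om=0$ and $\N=V$.}

\bigskip
{\bf 5 Consequences}

{\it 5.1 Generalized BV Algebras}

A generalized BV structure on the Wick algebra is an odd $\De\in\D_2$ with $\De^2=0$. Its bracket is $\{a,b\}=(-1)^{|a|}\Phi^2_\De(a,b)$ ({\bf [Ak]}, Definition~4.1). Akman's vertex operator BV algebras are those with $\De=u_1$.

{\bf Corollary 5.1} {\it Let $\N=0$ and $\Gamma=\C$. The odd operators of order at most two are exactly the sums $\De=u_1+j_2+D$, with $u\in V$, $j\in J$ and $D\in\Der(V)$ all odd. For such an operator,
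\[ \{a,b\}=(-1)^{|a|}(Ea)_0\,b,\qquad E=[\De,T]=u_0+2j_1\in\Der(V). \]
In particular $\{a,\ \}$ is a derivation of all the products of $V$.}

{\it Proof.} Take the odd part of Theorem~2.2 with $r=2$, noting that $L_1$ is even. The depth is at most one, so (11) gives the bracket. $\Box$

{\bf Remark 5.2} {\it The term $j_2$ gives BV operators outside Akman's family. The symplectic fermion VOSA is generated by odd fields $\chi^\pm$ of weight one, whose only nonzero brackets are $[\chi^+_m,\chi^-_n]=m\delta_{m+n,0}$. It has $c_V=-2$ and $V[0]=\C\vac$, and $\chi^+_0=0$. So $\chi^+_2$ is odd, square zero, and of order two. If it were $u_1+D$, then $2\chi_1^+=u_0$, where we could take $u\in V[0]$ by comparing weights. This would force $\chi_1^+=0$, which is false.}

\medskip
{\it 5.2 The Wick Product Determines the VOSA}

For $\mu\in\C$, the map $e^{\mu L_0}$ is an automorphism of the Wick product, and it conjugates $T$ to $e^\mu T$.

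{\bf Theorem 5.3} {\it Let $V$ and $V'$ be VOSAs with $\N=0$ and $\Gamma=\C$. Every even linear bijection $\varphi:V\to V'$ that preserves the Wick product has the form $\psi\circ e^{\mu L_0}$, where $\psi$ is an isomorphism of vertex superalgebras.}

{\it Proof.} By Theorem~2.2, $\D_1=\Der(V)+\C L_0$. The derived algebra $\mathfrak{d}=[\D_1,\D_1]$ commutes with $T$, so it lies in $\Der(V)$. It contains $[L_0,a_0]=(h-1)a_0$ for $a\in V[h]$, and in particular $T$. If $E$ is central in $\mathfrak{d}$, then $(Ea)_0=[E,a_0]=0$ whenever $h\neq 1$. Proposition~4.2, applied to the weight components of $E$, gives $E\in\C T$.

So $\C T$ is the center of $\mathfrak{d}$, a description that uses only the Wick product. Therefore $\varphi T\varphi^{-1}=e^\mu T'$ for some $\mu$, and $\psi=\varphi e^{-\mu L_0}$ intertwines both the Wick products and the translation operators. It thus intertwines all negative modes.

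Fix $a$, $c$ and $n$, and put $b=\psi^{-1}\om'$. Take $N$ large enough for Lemma~3.4 to apply to $(a,b,c)$ in $V$ and to their images in $V'$, giving operators $A_s$ and $A_s'$. For $s\ll 0$ these involve only negative modes, so
\[ \om'_{s-n}\psi(a_nc)=\psi(b_{s-n}a_nc)=\psi(A_sc)=A'_s\psi c=\om'_{s-n}(\psi a)_n\psi c. \]
By Lemma~2.1, $\psi(a_nc)=(\psi a)_n\psi c$. $\Box$

\medskip
{\it 5.3 Arbitrary VOSAs}

Theorem~2.2 fails without the hypothesis $\N=0$. The algebra $\C[x]/(x^3)$ is a VOSA with $\om=0$ and no nonzero nonnegative modes, and it carries the second order operator $x^2d^2/dx^2$. The failure is confined to $\N$.

{\bf Proposition 5.4} {\it In any VOSA, $\N$ is an ideal, and $V/\N$ has no nonzero Virasoro invariants. Every $\De\in\D_r$ preserves $\N$, and so induces on $V/\N$ one of the operators listed in Theorem~2.2.}

{\it Proof.} Let $v\in\N$. Then $v_{-1}$ is central, and $v_{-1}L_n=(v\om)_{n+1}=0$ because $v\om=L_{-2}v=0$. So $L_n$ kills $a_kv=\pm v_{-1}a_k\vac$, and $\N$ is an ideal. If $L_nx\in\N$ for all $n$, then all $[L_p,L_{k-p}]$ kill $x$, and $x\in\N$ as in Lemma~2.1.

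By Proposition~3.2, $[\De,L_{-p}]\in\ell V$ for $p\gg 0$. For $m\gg 0$, $L_{-m}$ is a multiple of a bracket of two such $L_{-p}$. So $[\De,L_{-m}]$ is a sum of commutators of modes with Virasoro operators, and these kill the ideal $\N$. Hence $L_{-m}\De v=0$ for $v\in\N$, and $\De v\in\N$ by Lemma~2.1. $\Box$

Under the usual finiteness conditions, nothing more is needed for finite order.

{\bf Proposition 5.5} {\it Suppose the weights of $V$ lie in $\frac12\mathbb{Z}_{\geq 0}$, the weight spaces are finite dimensional, and $V[0]=\C\vac\oplus\mathfrak{r}$ with $\mathfrak{r}$ a nilpotent ideal of $V[0]$. A homogeneous operator $\De$ with $\De\vac=0$ has finite order if and only if it preserves $\N$ and induces a nonnegative mode plus a derivation on $V/\N$.}

{\it Proof.} Necessity is Proposition~5.4. Conversely, let $\De$ have weight $d$ and induce an operator of order at most $r$. Then each $\delta_{a^r}\cdots\delta_{a^1}\De$ lies in the space $H$ of maps $V\to\N$ that kill $\vac$ and all $V[h]$ with $h>-d$. This space is finite dimensional, graded, and stable under the $\delta_a$. It suffices to show that all sufficiently long products of the $\delta_a$ vanish on $H$.

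On $H$ we have $\delta_{\vac}=0$, and $\delta_a$ raises weights if $a$ has positive weight. The modes of $V[0]$ supercommute by (1), as there are no negative weights. If $a\in\mathfrak{r}$ is odd, then $a_{-1}^2=0$. If $a\in\mathfrak{r}$ is even, then $Y(a,z)^k=Y(a^k,z)=0$ for large $k$. The $a_n$ generate from any vector a cyclic module, which is a commutative ring $B$. There $Y(a,z)$ is a nilpotent element of $B((z))$, so its coefficients are nilpotent.

Thus $a_{-1}$ is nilpotent on each weight space for $a\in\mathfrak{r}$. On $H\cong(H+\ell V)/\ell V$ the operator $\delta_a$ is induced by bracketing with $a_{-1}$. So the $\delta_a$ with $a\in\mathfrak{r}$ are nilpotent on $H$, and any two of them commute up to sign. A product of the $\delta_a$ that is nonzero on $H$ therefore has boundedly many factors of positive weight, and boundedly many consecutive factors from $\mathfrak{r}$. $\Box$

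\bigskip
REFERENCES.

[Ak] F. AKMAN, On some generalizations of Batalin-Vilkovisky algebras, {\it J. Pure Appl. Algebra} {\bf 120} (1997), 105-141; preprint q-alg/9506027.

[AI] F. AKMAN AND L.M. IONESCU, Higher derived brackets and deformation theory I, preprint math/0504541.

[DA] A. D'ANDREA, Finiteness and orbifold vertex operator algebras, preprint arXiv:1310.1843.

[DG] C. DONG AND R.L. GRIESS, JR., Automorphism groups and derivation algebras of finitely generated vertex operator algebras, preprint math/0106051.

[Gr] J. GRABOWSKI, Derivations of the Lie algebras of analytic vector fields, {\it Compositio Math.} {\bf 43} (1981), 239-252.

[Ha] J. HAN, Derivations of rational vertex operator algebras are inner, preprint arXiv:2606.05854.

[Ka] V.G. KAC, ``Vertex Algebras for Beginners'', 2nd ed., University Lecture Series {\bf 10}, AMS, Providence, 1998.

[Ko] J.-L. KOSZUL, Crochet de Schouten-Nijenhuis et cohomologie, {\it Ast\'erisque}, hors s\'erie (1985), 257-271.

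[Li] H. LI, Simple vertex operator algebras are nondegenerate, preprint math/0204309.

[LZ] B.H. LIAN AND G.J. ZUCKERMAN, New perspectives on the BRST-algebraic structure of string theory, {\it Commun. Math. Phys.} {\bf 154} (1993), 613-646.

[MMRZ] H. MA, M. MANETTI, G. RICCIARDI, AND W. ZHANG, Two ordered formulas for higher antibrackets, preprint arXiv:2612.09962.

[Ta] F. TAKENS, Derivations of vector fields, {\it Compositio Math.} {\bf 26} (1973), 151-158.

\end{document}
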